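\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{example}[lemma]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Mat}{\mathrm M}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\cI}{\mathcal I}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\rk}{rk}

\title{Likelihood Degrees of Correlation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the maximum likelihood degree of the Gaussian model of $n\times n$ correlation matrices for every $n$. Our proof links a conormal parametrization of the likelihood equations to the bidegrees of the conormal variety of the orthogonal group. We also find the dual maximum likelihood degree of this model and the algebraic degrees of the semidefinite relaxation of Max-Cut.
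\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sy^n$ be the space of complex symmetric $n\times n$ matrices with the trace pairing, and let $L\subseteq\Sy^n$ be the subspace of matrices with zero diagonal. Then $L^\perp$ consists of the diagonal matrices, and the real positive definite points of $I+L$ are the \emph{correlation matrices}. To estimate a correlation matrix from a Gaussian sample with covariance $S$, one minimizes
\[
\ell_S(\Sigma)=\log\det\Sigma+\tr(S\Sigma^{-1}),\qquad \Sigma\in I+L .
\]
The number of complex critical points for general $S$ is the \emph{maximum likelihood degree} $\ML_n$. The \emph{dual} degree $\ML_n^\vee$ counts those of $\log\det\Sigma-\tr(S^{-1}\Sigma)$.

Sturmfels, Timme and Zwiernik \cite{STZ} began the study of both degrees for linear constraints on a covariance matrix. Formulas for the ML degree were then found for spaces of diagonal matrices \cite{EFSS} and for general linear spaces of dimension at most four \cite{CMR,Man}. The dual degree of a general linear space was determined in \cite{MMMSV}. These results do not cover $I+L$, which is in special position and has dimension $\binom n2$. For this model Am\'endola and Zwiernik \cite{AZ} computed the first terms numerically:
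\[
\ML_n=1,\,3,\,15,\,109,\,1077,\,13695,\dots,\qquad
\ML_n^\vee=1,\,2,\,5,\,14,\,43,\,144,\,522,\dots
\]
Their computations lead to the following problem, which to our knowledge has remained open.

\begin{problem}\label{prob}
Determine $\ML_n$ and $\ML_n^\vee$ for all $n$.
\end{problem}

We solve both parts. The answer to the first involves the root system of $\mathrm{SO}(n)$. For $n\ge2$ put $k=\lfloor n/2\rfloor$. The positive roots $\alpha\in\mathbb R^k$ are the $e_i\pm e_j$ with $i<j$, together with the $e_i$ if $n$ is odd. Let $\rho$ be half their sum, let $\mathcal D_n$ be the cone where all $\langle\alpha,\xi\rangle\ge0$, and let $\partial_\alpha$ be the derivative along $\alpha$. Set $R_1(t)=2$ and
\begin{equation}\label{eq:R}
R_n(t)=2\int_{\mathcal D_n}\Bigg(\prod_{\alpha}(1-\partial_\alpha)\ \prod_\alpha\frac{\langle\alpha,\xi\rangle}{\langle\alpha,\rho\rangle}\Bigg)^{2}
\exp\Big(-\frac{|\xi_1|+\dots+|\xi_k|}{1+t}\Big)\,d\xi .
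\end{equation}
This is a polynomial in $t$.

\begin{maintheorem}\label{thm:A}
Define polynomials $K_n(t)$ by
\[
\sum_{n\ge1}K_n(t)\frac{z^n}{n!}=\log\Big(1+\sum_{n\ge1}R_n(t)\frac{z^n}{n!}\Big).
\]
Then $K_n(t)=\kappa_n\,(2t)^{n-1}+O(t^n)$ for an integer $\kappa_n$, and
\[
1+\sum_{n\ge1}\ML_n\frac{z^n}{n!}=\exp\Big(z+\sum_{n\ge2}\kappa_n\frac{z^n}{n!}\Big).
\]
\end{maintheorem}

The dual degree is tied to the semidefinite relaxation of Max-Cut, which minimizes $\tr(C\Sigma)$ over the positive semidefinite part of $I+L$. Its critical equations are $\Sigma(C+Y)=0$ with $(\Sigma,Y)\in(I+L)\times L^\perp$. Let $\delta_{n,r}$ be the number of complex solutions with $\rk\Sigma=r$, for general $C$. For a strict partition $\lambda=(\lambda_1>\dots>\lambda_r>0)$ of $n$, put
\[
g_\lambda=\frac{n!}{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j},
\qquad
p_\lambda=\sum_{m_1>\dots>m_r\ge0}\det\left[\binom{\lambda_i-1}{m_j}\right]_{i,j=1}^r .
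\]

\begin{maintheorem}\label{thm:B}
We have $\delta_{n,r}=\sum_\lambda g_\lambda p_\lambda$, summed over the strict partitions of $n$ with $r$ parts. Moreover $\ML^\vee_n=\sum_{r\ge1}\delta_{n,r}$.
\end{maintheorem}

For semidefinite programs with general constraints, the algebraic degree is due to \cite{NRS,BR}. We adopt the use of Segre classes and of the coefficients $p_\lambda$ from these papers and from \cite{MMMSV}. The value $\delta_{n,1}=2^{n-1}$ counts cuts, and the case $r=2$ corresponds to the power flow count of \cite{BB}.

Our proof of Theorem~\ref{thm:A} has parallels with the work of Briand, Kayser and Weigert \cite{BKW} on reciprocal linear spaces. They use the parametrization $(x,y)\mapsto(x^{-1},x^2y)$ of a conormal variety by $L\times L^\perp$, which goes back to \cite{MT}. They trade it for a map that is linear in $x$, and they evaluate the resulting degrees by a recursion over flats. The matrix form $(\Sigma,Y)\mapsto(\Sigma^{-1},\Sigma Y\Sigma)$ of this parametrization governs our likelihood equations. It is no longer monomial, and our proof uses limits of cycles. There are three steps.
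\begin{enumerate}
\item We pass from $\Sigma Y\Sigma$ to a linear projection $\phi$ of the conormal variety of the symmetric involutions (Section~\ref{sec:one}).
\item We identify $\deg\phi$ with a coefficient of a multidegree (Section~\ref{sec:two}).
\item We split a limit of the conormal variety of $\mathrm O(n)$ along the flats of the arrangement $x_i=\pm x_j$, $x_i=0$, and we solve the resulting recursion (Section~\ref{sec:three}).
\end{enumerate}
The last step is similar in spirit to Kazarian's residual classes of multisingularities \cite{Kaz}. The integral \eqref{eq:R} comes from formulas of Kiritchenko \cite{Kir} and of Maxim, Rodriguez, Wang and Wu \cite{MRWW}.

Section~\ref{sec:prelim} sets up the tools and applies them to Theorem~\ref{thm:B}, where a single degeneration suffices. Section~\ref{sec:main} proves Theorem~\ref{thm:A}. Examples and a corollary follow in Section~\ref{sec:ex}.

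\section{Preliminaries and the dual ML degree}\label{sec:prelim}

We work over $\CC$. We write $\Mat_n$ for the space of all $n\times n$ matrices, $\off X$ for the off-diagonal part of $X$, and $X_B$ for the principal submatrix on $B\subseteq[n]$. When discussing sequences we often suppress the index, and we pass to subsequences freely.

\subsection{Limits and multidegrees}

Cycles are effective and of pure dimension. If $Z$ is a cycle of dimension $e$ in a vector space $V$ and $f\colon V\to\CC^e$ is linear, then $\deg(f|Z)$ is the number of points of $Z$ in a general fibre, counted with multiplicity. Let $Z_\ep$, $\ep\ne0$, be the images of $Z$ under a one-parameter group of linear maps. The \emph{limit} $Z_0$ is obtained by closing the total space of this family in $\CC\times V$ and intersecting with the divisor $\ep=0$. Limits commute with products of cycles.

\begin{lemma}\label{lem:conserve}
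Suppose that, for general $q\in\CC^e$, every sequence $v\in Z_\ep$ with $0\neq\ep\to0$ and $f(v)\to q$ is bounded. Then $\deg(f|Z_0)=\deg(f|Z_\ep)$ for general $\ep$.
\end{lemma}
\begin{proof}
On the closed total space, the map $(\ep,f)$ is proper, hence finite, over a neighbourhood of $(0,q)$. The claim is then conservation of number \cite[Chapter 10]{Ful}.
\end{proof}

Now let $Z$ be a cycle of codimension $e$ in $V\times V'$ that is stable under scaling $V'$. Let $b_j$ be its intersection number with a product of general affine subspaces of dimensions $e-j$ in $V$ and $j$ in $V'$. We put
\[
\md(Z)=\sum_j b_jt^j .
\]
Thus $b_0$ is the degree of the fibre of $Z$ over a general point of $V'$. If $Z$ is stable under both scalings, this is the usual multidegree \cite[Chapter 8]{MS}. It is then additive, multiplicative under products, and unchanged by limits that commute with the scalings. Enlarging $V$ does not affect it, and enlarging $V'$ by one dimension multiplies it by $t$.

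We shall use two limits in succession. Suppose that $V'$ is a space of matrices which is the sum of its diagonal and off-diagonal parts, and write its elements accordingly as $x+C$. Define
\[
Z^\infty=\lim_{\ep\to0}\{(\ep U,X):(U,X)\in Z\},\qquad
Z^\flat=\lim_{\ep\to0}\{(U,x+C):(U,x+\ep C)\in Z^\infty\}.
\]
The cycle $Z^\infty$ is a hyperplane section of the homogenization of $Z$ in the first factor. It is stable under both scalings, and
\begin{equation}\label{eq:md}
\md(Z)=\md(Z^\infty)=\md(Z^\flat).
\end{equation}
The second limit is the specialization to the normal bundle of $\{C=0\}$ \cite[Section 5.2]{Ful}. It is therefore compatible with local holomorphic changes of coordinates, which act through the induced map of normal bundles.

\subsection{The conormal variety of the orthogonal group}

For the pairing $\tr(U^TX)$, the affine conormal variety of $\mathrm O(n)\subseteq\Mat_n$ is
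\[
\Lambda_n=\{(U,UM):U\in \mathrm O(n),\ M\in\Sy^n\}\subseteq\Mat_n\times\Mat_n .
\]

\begin{proposition}\label{prop:R}
We have $\md(\Lambda_n)=R_n(t)$.
\end{proposition}
\begin{proof}
The case $n=1$ is clear. For $n\geq2$, the two components of $\mathrm O(n)$ contribute equally, so consider $G=\mathrm{SO}(n)$, of dimension $d$ and rank $k$. Choose a regular equivariant compactification on which the map $G\to\PP(\CC\oplus\Mat_n)$ extends. Let $H$ be the hyperplane class, and let $c_i$ be the Chern classes of the logarithmic tangent bundle. Their sum is the Chern--Schwartz--MacPherson class of $G$. For the smooth affine variety $G$, \cite[Theorem 1.1]{MRWW} states that the bidegrees of the conormal variety satisfy
\[
\sum_jb_jt^j=\sum_i(-1)^i(1+t)^{d-i}\int c_iH^{d-i}.
\]
The weight polytope of $\CC^n$ is $\Pi=\{\|\xi\|_1\le1\}$. Kiritchenko's extension \cite{Kir} of the Brion--Kazarnovskii formula states that
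\[
\int c_iH^{d-i}=(d-i)!\int_{\Pi\cap\mathcal D_n}F_i\,d\xi ,
\]
where $F_i$ is the homogeneous part of degree $d-k-i$ of
$\big(\prod_\alpha(1+\partial_\alpha)\prod_\alpha\langle\alpha,\xi\rangle/\langle\alpha,\rho\rangle\big)^2$.
By homogeneity, $(1+t)^{d-i}$ times the right side equals $\int_{\mathcal D_n}F_i\,e^{-\|\xi\|_1/(1+t)}d\xi$. The signs $(-1)^i$ replace each $\partial_\alpha$ by $-\partial_\alpha$, which gives \eqref{eq:R}.
\end{proof}

\subsection{Matrices with zero diagonal}

The next lemma keeps solutions from escaping to infinity in all our degenerations.

\begin{lemma}\label{lem:base}
A general $C\in L$ has the following property. Let $B\subseteq[n]$, let $M=C_B+\eta$ with $\eta$ diagonal, and let $N$ be a symmetric $B\times B$ matrix with zero diagonal. Suppose that
\[
\textup{(a)}\ \ NM=0\qquad\text{or}\qquad\textup{(b)}\ \ N^2=0\text{ and }NM=MN .
\]
Then $N=0$.
\end{lemma}
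\begin{proof}
It suffices to treat $B=[n]$. If the statement fails, then on some open ball in $L$ we can choose $\eta$ and $N\ne0$ as holomorphic functions of $C$, with $N$ of constant rank, so that one of the two conditions holds throughout. Let a dot denote the derivative in a direction $\dot C\in L$. We claim that $\tr(N\dot M)=0$.

In case (a), differentiate $NM=0$ and multiply by $N$ on the right. Since $MN=0$, we get $N\dot MN=0$. So $N\dot M$ is nilpotent and has trace zero.

In case (b), all values of $N$ are similar. Similar complex symmetric matrices are orthogonally similar \cite[Chapter XI]{Gan}, so $\dot N=[A,N]$ for a skew matrix $A$. Hence $\tr(\dot NM)=\tr(A[N,M])=0$. Also $\tr(NM)=0$, because $NM$ is nilpotent. Differentiating this identity proves the claim.

As $N$ has zero diagonal, $\tr(N\dot C)=\tr(N\dot M)=0$ for all $\dot C\in L$. Thus $N=0$, a contradiction.
\end{proof}

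\subsection{Max-Cut and the dual ML degree}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Consider the linear map $f(\Sigma,M)=(\diag\Sigma,\off M)$ on $\Sy^n\times\Sy^n$. Rescaling rows and columns replaces the unit diagonal of $\Sigma$ by a general vector $c$. Hence $\ML_n^\vee$ is the degree of $f$ on $Z_\ep=\{\Sigma M=\ep I\}$ for any $\ep\ne0$. Likewise $\delta_{n,r}$ is its degree on the closure $E_r$ of $\{\Sigma M=0,\ \rk\Sigma=r\}$. All these varieties are irreducible of dimension $\binom{n+1}2$.

\emph{The sum.} The limit $Z_0$ is supported on $\bigcup_rE_r$. Near the point $(I_r\oplus0,\,0\oplus I_{n-r})$, Schur complements give unique expressions
\[
\Sigma=g(A\oplus\ep A'^{-1})g^T,\qquad M=g^{-T}(\ep A^{-1}\oplus A')g^{-1},
\]
with $g$ block lower unipotent and $A,A'$ symmetric and invertible. So the family is smooth there, and $Z_0=\sum_r E_r$.

Take a sequence $(\Sigma,C'+Y)\in Z_\ep$ with $\ep\to0$, $\diag\Sigma\to c$ and $C'\to C$, where $(c,C)$ is general. Then
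\[
\Sigma_{ij}y_j=(\ep I-\Sigma C')_{ij}.
\]
Suppose $\|\Sigma\|\to\infty$, and let $\Sigma/\|\Sigma\|\to N\in L$. The $j$th column of $N$ vanishes if $y_j\to\infty$. On the set $B$ of remaining indices we get $N_B(C_B+\lim Y_B)=0$. Lemma~\ref{lem:base}(a) gives $N=0$, which is impossible. So $\Sigma$ is bounded, and the equations with $i=j$ then bound $Y$. Lemma~\ref{lem:conserve} yields $\ML_n^\vee=\sum_r\delta_{n,r}$, where clearly $\delta_{n,0}=0$.

\emph{The summands.} Now let $C\in\Sy^n$ be general. Its graph is a general point of the Lagrangian Grassmannian $\mathrm{LG}$ of $\CC^n\oplus\CC^n$, and we identify this graph with $\CC^n$. Let $J$ be the variety of pairs $(F,\mathcal W)$, where $\mathcal W\in\mathrm{LG}$ and $F$ is an $r$-dimensional subspace of both $\mathcal W$ and the graph. Map $(\PP^1)^n$ to $\mathrm{LG}$ by
\[
y\mapsto\mathcal W_y=\{(v,v'):v_i'=-y_iv_i\text{ for all }i\},
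\]
where $y_i=\infty$ means $v_i=0$. By Kleiman's transversality theorem, $T=(\PP^1)^n\times_{\mathrm{LG}}J$ is empty or smooth of dimension $n-\binom{r+1}2$.

The bundle $S^2F\subseteq T\times\Sy^n$ has a total space of dimension $n$. Each matrix $\Sigma$ in it is supported on $B=\{i:y_i\ne\infty\}$ and satisfies $\Sigma_B(C_B+Y_B)=0$. So $\diag\colon S^2F\to\CC^n$ has degree $\delta_{n,r}$. By Lemma~\ref{lem:base}(a) it vanishes only on the zero section, and it therefore defines a morphism $\PP(S^2F)\to\PP^{n-1}$. Hence $\delta_{n,r}=\int_Tc(S^2F)^{-1}$.

By \cite{LLT}, this Segre class has the Schur expansion
\[
c(S^2F)^{-1}=\sum_\lambda p_\lambda\,s_{\lambda-(r,r-1,\dots,1)}(F^*),
\]
over strict partitions with $r$ parts. Each Schur class is represented by a Schubert condition on $F$. The corresponding subvariety of $J$ maps birationally onto the Schubert variety of class $\sigma_\lambda$ in $\mathrm{LG}$. Thus $\delta_{n,r}=\sum_\lambda p_\lambda\int_{(\PP^1)^n}\sigma_\lambda$.

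By \cite{Pra}, $\sigma_\lambda$ is Schur's function $Q_\lambda$ evaluated at $q_i=c_i(\mathcal W^*)$. On $(\PP^1)^n$ we have $q_i=h^i/i!$, where $h$ is the sum of the $n$ hyperplane classes. This specialization sends $Q_\lambda$ to $g_\lambda h^n/n!$ when $|\lambda|=n$ \cite[Section III.8]{Mac}. Finally, $\int h^n=n!$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section we define $\kappa_n$ geometrically. We first express $\ML_n$ through these numbers, and then show that they are the numbers in Theorem~\ref{thm:A}.

\subsection{From the likelihood map to involutions}\label{sec:one}

The inverses of the matrices in $I+L$ form a variety with tangent space $\Sigma^{-1}L\Sigma^{-1}$ at $\Sigma^{-1}$. Its conormal vectors there are the matrices $\Sigma Y\Sigma$ with $Y\in L^\perp$. As a function of $\Sigma^{-1}$, the function $\ell_S$ has gradient $S-\Sigma$. Hence $\ML_n$ is the degree of
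\[
\psi\colon(I+L)\times L^\perp\to\Sy^n,\qquad(\Sigma,Y)\mapsto\Sigma+\Sigma Y\Sigma .
\]
Here we use that $\Sigma$ is invertible whenever $\psi(\Sigma,Y)$ is. The domain is irreducible of dimension $\dim\Sy^n$, so all diagonal entries $y_i$ of $Y$ are nonzero on a general fibre.

Let $G_{a,n}$ be the smooth variety of matrices $P\in\Sy^n$ with $P^2=I$ and $\tr P=2a-n$. Its tangent vectors at $P$ are the symmetric matrices anticommuting with $P$, and its conormal vectors are those commuting with $P$. Put
\begin{gather*}
\cI_n=\{(P,M)\in\Sy^n\times\Sy^n:P^2=I,\ PM=MP,\ \tr M=0\},\\
\phi(P,M)=(P_{11},\dots,P_{n-1,n-1},\,\off M)\in\CC^{n-1}\times L .
\end{gather*}
Both $\cI_n$ and the target of $\phi$ have dimension $\binom{n+1}2-1$. We define
\[
\kappa_n=\deg(\phi|\cI_n)=\sum_{a=0}^n\kappa_{a,n},
\]
where $\kappa_{a,n}$ is the contribution of $G_{a,n}$. Note that $\kappa_{0,n}=\kappa_{n,n}$ equals $1$ for $n=1$ and $0$ otherwise.

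For a general vector $d$ with sum $2a-n$, let $G_{a,n}(d)$ be the locus where $\diag P=d$. A matrix $P$ in this locus has no proper diagonal block as a direct summand, because the trace of that block would be an integer of absolute value at most $n$. Therefore
\begin{equation}\label{eq:scalar}
\text{every diagonal matrix commuting with $P$ is scalar.}
\end{equation}
It follows that $G_{a,n}(d)$ is smooth, and that its tangent vectors are the elements of $L$ anticommuting with $P$. By Lagrange multipliers, $\kappa_{a,n}$ counts the critical points of $\tr(CP)$ on $G_{a,n}(d)$ for general $C\in L$. They are nondegenerate by generic smoothness.

\begin{proposition}\label{prop:bell}
Summing over all set partitions $\pi$ of $[n]$, we have
\[
\ML_n=\sum_\pi\ \prod_{B\in\pi,\ |B|\ge2}\kappa_{|B|}.
\]
\end{proposition}
\begin{proof}
For an invertible diagonal matrix $D$, the substitution $(\Sigma,Y,S)\mapsto(D\Sigma D,D^{-2}Y,DSD)$ preserves the equation $\Sigma+\Sigma Y\Sigma=S$. We use it to give $S^{-1}$ a unit diagonal. So fix a general $(c,C)\in\CC^n\times L$ and put $W=I+\ep C$. For all but finitely many $\ep$, the system
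\begin{equation}\label{eq:sys}
\Sigma+\Sigma Y\Sigma=W^{-1},\qquad\diag\Sigma=c
\end{equation}
has $\ML_n$ solutions, and in each of them all $y_i\ne0$. These solutions are the critical points on $\{\diag\Sigma=c\}$ of
\[
\ell_{W^{-1}}=\ell_I-\ep\tr(C\Sigma^{-1})+O(\ep^2).
\]

\emph{Step 1: the solutions stay bounded as $\ep\to0$.}
The matrix $\Sigma YW^{-1}=\Sigma Y\Sigma+\Sigma Y\Sigma Y\Sigma$ is symmetric, so $W\Sigma Y=Y\Sigma W$. Reading this entrywise, and also inserting it into \eqref{eq:sys}, we obtain
\begin{gather}
(y_j-y_i)\Sigma_{ij}=\ep\big(y_i(\Sigma C)_{ij}-y_j(C\Sigma)_{ij}\big),\label{eq:comm}\\
\Sigma W+\Sigma W\Sigma\,Y=I.\label{eq:quad}
\end{gather}
Take a sequence of solutions with $0\neq\ep\to0$. The norm $m=\|\Sigma\|$ is bounded away from zero. We may assume that $\Sigma/m\to N\ne0$, and that each ratio
\[
\frac{|y_i-y_j|}{|\ep|\max(|y_i|,|y_j|)}
\]
is bounded or tends to infinity. It is bounded exactly when $y_i/y_j=1+O(\ep)$, which is an equivalence relation. On each class $B$ write $y_i=y_{\min B}(1+\ep\eta_i)$. We may assume that $\eta$ converges, and that $my_i\to\mu_B\in\CC\cup\{\infty\}$ for $i\in B$.

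Equation \eqref{eq:comm} shows that $N$ is block diagonal with respect to these classes, and that $N_B$ commutes with $C_B-\lim\eta_B$. Dividing \eqref{eq:quad} by $m$ gives, for $i,j\in B$,
\[
N_{ij}+o(1)+my_j\big((N^2)_{ij}+o(1)\big)=I_{ij}/m .
\]
In particular $N_B^2=0$ whenever $\mu_B=\infty$.

Suppose $m\to\infty$. Then $N$ has zero diagonal. If $\mu_B=\infty$, Lemma~\ref{lem:base}(b) gives $N_B=0$. Otherwise $N_B+\mu_BN_B^2=0$. Then $-\mu_BN_B$ is an idempotent of trace zero, and again $N_B=0$. This contradicts $N\neq0$, so $m$ is bounded.

The diagonal of $N$ is now a nonzero multiple of $c$. Hence $\tr N_B\ne0$ for every $B$, so every $\mu_B$ is finite. Thus $Y$ is bounded too.

\emph{Step 2: the solutions for $\ep=0$.}
Here $Y=\Sigma^{-2}-\Sigma^{-1}$ commutes with $\Sigma$. So $\Sigma$ is block diagonal for the partition $\pi$ into level sets of $Y$, and $\Sigma_B+y_B\Sigma_B^2=I$, where $y_B$ is the value of $Y$ on $B$. The values $y_B=0$ and $y_B=-1/4$ would force $\tr\Sigma_B=|B|$ or $2|B|$, which is excluded since $c$ is general. Choose $w_B$ with $w_B^2=1+4y_B$. Then $P_B=(I+2y_B\Sigma_B)/w_B$ is a symmetric involution, and
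\[
\Sigma_B^{-1}=\tfrac12(I+w_BP_B).
\]
The pair $(w_B,P_B)$ is unique up to a common sign. If $P_B\in G_{a,|B|}$, taking the trace of $\Sigma_B$ gives
\[
h_a(w_B)=\sum_{i\in B}c_i,\qquad\text{where}\quad h_a(w)=\frac{2a}{1+w}+\frac{2(|B|-a)}{1-w}.
\]
This equation has two simple roots if $0<a<|B|$, and one otherwise.

Given a root, the remaining condition is $P_B\in G_{a,|B|}(d)$ with $d_i=(1+2y_Bc_i)/w_B$. The vector $d$ is general in its hyperplane, because $(w_B,d)\mapsto(c_i)_{i\in B}$ is a dominant map between irreducible varieties of dimension $|B|$. Conversely, all such choices give solutions. The values $y_B$ for different blocks are automatically distinct, since $y_B$ determines $\sum_{i\in B}c_i$ up to finitely many possibilities. So the critical set $\mathcal Z$ of $\ell_I$ is a disjoint union of products of varieties $G_{a,|B|}(d)$.

On such a product, $\tr(C\Sigma^{-1})=\frac12\sum_Bw_B\tr(C_BP_B)$. This function therefore has only nondegenerate critical points on $\mathcal Z$, and their number is
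\begin{equation}\label{eq:count}
\sum_\pi\prod_{B\in\pi}\Big(\frac12\sum_a\deg(h_a)\,\kappa_{a,|B|}\Big).
\end{equation}
The factor in brackets is $1$ for $|B|=1$, and $\kappa_{|B|}$ otherwise.

\emph{Step 3: the kernel of the Hessian of $\ell_I$ is tangent to $\mathcal Z$.}
Put $Q=\frac12I+Y\Sigma=\bigoplus_B\frac12w_BP_B$. Linearizing \eqref{eq:sys} shows that $\dot\Sigma\in L$ lies in the kernel if and only if
\[
Q\dot\Sigma+\dot\Sigma Q=-\Sigma\dot Y\Sigma\qquad\text{for some }\dot Y\in L^\perp .
\]
The numbers $w_B^2$ are distinct, so $\dot\Sigma$ is block diagonal. In the block $B$, the left side commutes with $P_B$. Hence so does $\dot Y_B$, and \eqref{eq:scalar} gives $\dot Y_B=\dot yI$. Multiplying by $P_B$ and taking traces yields
\[
0=w_B\tr\dot\Sigma_B=-\dot y\,\tr(P_B\Sigma_B^2)=2\dot y\,h_a'(w_B).
\]
The root $w_B$ is simple, so $\dot y=0$. Thus $\dot\Sigma_B$ anticommutes with $P_B$, as required.

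\emph{Step 4: conclusion.}
Near a point of $\mathcal Z$, Step 3 and the implicit function theorem solve the critical equations of $\ell_{W^{-1}}$ in the directions normal to $\mathcal Z$. What remains is a function on $\mathcal Z$ of the form
\[
\text{constant}-\ep\big(\tr(C\Sigma^{-1})+O(\ep)\big).
\]
For small $\ep\ne0$, there is thus exactly one solution of \eqref{eq:sys} near each point counted in \eqref{eq:count}, and none near any other point of $\mathcal Z$. By Step 1 every sequence of solutions accumulates on $\mathcal Z$, so there are no further solutions.
\end{proof}

\subsection{A coefficient of a multidegree}\label{sec:two}

To follow $\deg\phi$ through the two limits, we need one more boundedness statement.

\begin{lemma}\label{lem:bound}
Let $C\in L$ be general. Consider sequences of matrices $P\in\Sy^n$, $C'\in L$ and traceless diagonal $\eta$ such that
\[
[P,C'+\eta]=0,\qquad C'\to C,\qquad P^2\to0,\qquad\diag P\to c .
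\]
Then $P$ is bounded, and $P\to0$ if $c=0$. If no proper nonempty subsum of $c$ vanishes, then $\eta$ is bounded as well.
\end{lemma}
\begin{proof}
First suppose $P\to N$. We may assume that each difference $\eta_i-\eta_j$ converges or tends to infinity. Convergence defines a partition of $[n]$. The equations
\[
(\eta_i-\eta_j)P_{ij}=[P,C']_{ij}
\]
show that $N$ is block diagonal, and that each $N_B$ commutes with $C_B$ plus a diagonal matrix. Also $N_B^2=0$. If $c=0$, Lemma~\ref{lem:base}(b) gives $N=0$. In any case $\sum_{i\in B}c_i=\tr N_B=0$. If no proper subsum vanishes, there is therefore a single block, and $\eta$ is bounded.

If $P$ were unbounded, this argument applied to $P/\|P\|$ would show that a limit of norm one is zero.
\end{proof}

Let $\Xi_n$ be the part of the cycle $\cI_n^\flat$ formed by the components on which the diagonal $x$ of the second matrix vanishes. We regard it as a cycle in $\Sy^n\times L$.

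\begin{proposition}\label{prop:xi}
The constant term of $\md(\Xi_n)$ is $\kappa_n$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:conserve} to $\phi$ twice. In the family defining $\cI_n^\infty$ we have $P^2=\ep^2I$ and $[P,M]=0$. In the family defining $\cI_n^\flat$ we have $P^2=0$ and $[P,C+x/\ep]=0$. In both cases $\tr P\to0$, so convergence of $\phi$ implies convergence of $\diag P$. Lemma~\ref{lem:bound} supplies the required bounds. Hence $\deg(\phi|\cI_n^\flat)=\kappa_n$.

In the second family the lemma even bounds $x/\ep$. So $x=0$ on a general fibre of $\phi$ in $\cI_n^\flat$, and $\deg(\phi|\Xi_n)=\kappa_n$.

The fibre of $\Xi_n$ over a general $C$ is a cone of dimension $n-1$, or empty. By the case $c=0$ of Lemma~\ref{lem:bound}, the linear map $P\mapsto(P_{11},\dots,P_{n-1,n-1})$ vanishes on this cone only at the origin. The degree of the cone therefore equals the degree of this map, which is $\kappa_n$.
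\end{proof}

\subsection{A recursion over flats}\label{sec:three}

It remains to find the cycles $\Xi_n$ inside $\Lambda_n^\flat$. As before, we write points of $\Lambda_n^\flat$ as $(U,x+C)$, where the off-diagonal matrix $C$ need not be symmetric. For $B\subseteq[n]$, let $\Lambda_B$ be the copy of $\Lambda_{|B|}$ indexed by $B$. The same convention applies to other cycles.

\begin{lemma}\label{lem:product}
Let $x^0$ be diagonal, and let $\pi$ be the partition of $[n]$ by the values $(x^0_i)^2$. For $x$ near $x^0$, the cycle $\Lambda_n^\flat$ coincides with the product of $\prod_{B\in\pi}\Lambda_B^\flat$ and the linear space on which, outside the diagonal blocks, $U$ is zero and $C$ is arbitrary.
\end{lemma}
\begin{proof}
Consider the map
\[
(U,X,A,A')\mapsto(e^AUe^{-A'},\,e^AXe^{-A'}).
\]
Here $U\in\Mat_n$, the matrix $X$ is block diagonal and close to $x^0$, and $A,A'$ are small skew matrices that vanish on the diagonal blocks. Let $i,j$ lie in different blocks. At a diagonal matrix $X=x$ and $A=A'=0$, the derivative of the entries $(i,j)$ and $(j,i)$ of the second component is
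\[
(A_{ij},A'_{ij})\mapsto(x_jA_{ij}-x_iA'_{ij},\ x_jA'_{ij}-x_iA_{ij}).
\]
Its determinant is $x_j^2-x_i^2\ne0$. So our map is a holomorphic chart for the product of $\Mat_n$ with a neighbourhood of $x^0$.

The variety $\Lambda_n$ is invariant under left and right multiplication by orthogonal matrices, and its points satisfy
\begin{equation}\label{eq:inter}
XX^TU=UX^TX .
\end{equation}
For $X$ as above, the blocks of $XX^T$ and $X^TX$ with different indices have disjoint spectra. So \eqref{eq:inter} forces $U$ to be block diagonal. In our chart, $\Lambda_n$ is therefore the product of $\prod_B\Lambda_B$ with the space of pairs $(A,A')$.

The chart is linear in $U$, so it commutes with the first limit. It restricts to the identity on the locus where the second matrix is diagonal. On the normal bundle of this locus, it fixes the entries of $C$ within the blocks and maps the pairs $(A,A')$ isomorphically to the remaining entries. Taking the second limit proves the lemma.
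\end{proof}

Let $\Theta_n$ be the part of $\Lambda_n^\flat$ formed by the components on which $x=0$. Let $\Gamma_n$ be formed by the other components on which $x_1^2=\dots=x_n^2$. Put $\theta_n=\md(\Theta_n)$, $\gamma_n=\md(\Gamma_n)$ and $\theta_0=1$. Since $n$ coordinates of the second factor vanish on $\Theta_n$, we have $\theta_n=O(t^n)$.

\begin{lemma}\label{lem:gamma}
We have $\gamma_n=(2t)^{n-1}\md(\Xi_n)$.
\end{lemma}
\begin{proof}
The equations $x_1^2=\dots=x_n^2$ define $2^{n-1}$ lines. Left multiplication by diagonal sign matrices preserves $\Lambda_n^\flat$ and permutes these lines transitively. So $\gamma_n=2^{n-1}\md(\Gamma_n^+)$, where $\Gamma_n^+$ is the part over the line $\CC I$. Each of its components meets $\{x=I\}$, by homogeneity.

Near $X=I$ use the chart $(U,M,A)\mapsto(e^AU,e^AM)$, with $M$ symmetric and close to $I$, and $A$ skew and small. If $(U,M)\in\Lambda_n$, then $U$ commutes with $M^2$ by \eqref{eq:inter}. It then commutes with the principal square root $M$. Since $U^TM$ is symmetric, we get $U^TM=MU=UM$, so $U$ is a symmetric involution. Conversely, every symmetric involution commuting with $M$ gives a point of $\Lambda_n$. In this chart, $\Lambda_n$ is thus the product of $\cI_n$, the scalar part of $M$, and the space of matrices $A$.

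We take both limits as in Lemma~\ref{lem:product}. The induced map of normal bundles is $(C,A)\mapsto C+Ax$, and $Ax$ runs through all skew matrices when $x$ is a nonzero scalar. Hence $\Gamma_n^+$ is the product of $\Xi_n$ with the spaces of scalar and of skew matrices in the second factor. The $n-1$ traceless diagonal coordinates of that factor vanish, so $\md(\Gamma_n^+)=t^{n-1}\md(\Xi_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
To a component of $\Lambda_n^\flat$, attach the set $B_0$ of indices $i$ for which $x_i$ vanishes on it. Attach also the partition $\pi$ of $[n]\setminus B_0$ given by the identities $x_i^2=x_j^2$ that hold on it. Apply Lemma~\ref{lem:product} at all points $x^0$ with exactly these coincidences. It shows that the components of type $(B_0,\pi)$ add up to the product of
\[
\Theta_{B_0}\times\prod_{B\in\pi}\Gamma_B
\]
with a linear space of multidegree $1$. Every component of this product does lie over such a point $x^0$, because the factors $\Gamma_B$ can be scaled independently. Proposition~\ref{prop:R} and \eqref{eq:md} now give
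\[
R_n(t)=\sum_{(B_0,\pi)}\theta_{|B_0|}\prod_{B\in\pi}\gamma_{|B|}.
\]
By the exponential formula,
\[
1+\sum_{n\ge1}R_n(t)\frac{z^n}{n!}=\Big(\sum_{n\ge0}\theta_n\frac{z^n}{n!}\Big)\exp\Big(\sum_{n\ge1}\gamma_n\frac{z^n}{n!}\Big).
\]
The first factor is a power series in $t$ and $tz$, so the coefficient of $z^n$ in its logarithm is $O(t^n)$. Lemma~\ref{lem:gamma} and Proposition~\ref{prop:xi} therefore yield
\[
K_n(t)=\gamma_n+O(t^n)=\kappa_n(2t)^{n-1}+O(t^n).
\]
The generating function for $\ML_n$ is the exponential formula applied to Proposition~\ref{prop:bell}.
\end{proof}

\section{Examples and consequences}\label{sec:ex}

\begin{example}
Write $s=1+t$. For $n=2$ there are no roots, and $R_2=2\int_{\mathbb R}e^{-|\xi|/s}d\xi=4s$. The next cases of \eqref{eq:R} are
\begin{align*}
R_3&=2\int_0^\infty(2\xi-2)^2e^{-\xi/s}d\xi=16s^3-16s^2+8s,\\
R_4&=80s^6-160s^5+160s^4-96s^3+32s^2,\\
R_5&=768s^{10}-3072s^9+6144s^8-7808s^7+6816s^6\\
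&\qquad-4160s^5+1728s^4-448s^3+64s^2.
\end{align*}
Theorem~\ref{thm:A} gives the following values, which match the numerical results of \cite{AZ}.
\[
\begin{array}{c|ccccc}
n&1&2&3&4&5\\\hline
\text{lowest term of }K_n&2&4t&32t^2&416t^3&7936t^4\\
\kappa_n&2&2&8&52&496\\
\ML_n&1&3&15&109&1077
\end{array}
\]
\end{example}

\begin{example}
The strict partitions of $6$ are $(6)$, $(5,1)$, $(4,2)$ and $(3,2,1)$. Their terms $g_\lambda p_\lambda$ in Theorem~\ref{thm:B} are $1\cdot32$, $4\cdot15$, $5\cdot10$ and $2\cdot1$. In the same way we obtain the table below, whose last row again matches \cite{AZ}.
\[
\begin{array}{c|cccccc}
n&2&3&4&5&6&7\\\hline
\delta_{n,1}&2&4&8&16&32&64\\
\delta_{n,2}&0&1&6&27&110&430\\
\delta_{n,3}&0&0&0&0&2&28\\\hline
\ML_n^\vee&2&5&14&43&144&522
\end{array}
\]
\end{example}

The geometric meaning of $\kappa_n$ also explains two features of the sequence $\ML_n$.

\begin{corollary}
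For every $n$, the degree $\ML_n$ is odd and is at least the number of set partitions of $[n]$. In particular it grows faster than any exponential function of $n$.
\end{corollary}
\begin{proof}
Let $n\ge2$, and choose a general real point in the target of $\phi$ with first coordinate larger than $1$. A real symmetric involution is orthogonal, so it has $|P_{11}|\le1$. The fibre therefore has no real points, and complex conjugation shows that $\kappa_n$ is even. In Proposition~\ref{prop:bell}, only the partition into singletons then contributes an odd term.

The points of $G_{1,n}$ are the matrices $2vv^T-I$ with $v^Tv=1$. Exactly $2^{n-1}$ of them have a given general diagonal, so $\kappa_n\ge\kappa_{1,n}=2^{n-1}$. Hence every partition contributes at least $1$.
\end{proof}

\end{document}
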